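# A short proof of a sharp rank bound for depth-3 identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saxena and Seshadhri proved that a simple minimal $\Sigma\Pi\Sigma(k,d)$ identity over a field $\mathbb F$ with $|\mathbb F|>d$ has rank at most $2k^2+k\cdot\mathrm{SG}_k(\mathbb F,d)$, where $\mathrm{SG}_k$ is the Sylvester–Gallai rank bound. We give a short proof of the stronger bound $2(k-2)+\mathrm{SG}_{k-1}(\mathbb F,d)$, valid over every field. Over the reals this gives $4(k-2)$, which is attained for every $k\ge3$. Over an arbitrary field it gives $(k-2)(3+\log_2 d)$.

## 1. Introduction

Let $\mathbb F$ be a field, and let $L$ be the space of linear forms over $\mathbb F$ in $x_1,\dots,x_n$. A *$\Sigma\Pi\Sigma(k,d)$ identity* is an equation
$$T_1+\dots+T_k=0$$
in which each $T_i$ is a product of $d\ge1$ nonzero forms from $L$. We call these forms the *factors*. The *rank* of the identity is the dimension of their span. The identity is *simple* if no linear form divides every $T_i$, and *minimal* if no nonempty proper subsum is zero. Throughout, we write
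$$m=\dim\operatorname{span}(T_1,\dots,T_k).$$
A simple identity has $2\le m\le k-1$.

A finite set of nonzero, pairwise non-proportional vectors is *$\mathrm{SG}_t$-closed* if the span of any $t$ linearly independent members contains a further member. Let $\mathrm{SG}_t(\mathbb F,d)$ be the largest rank of such a set of at most $d$ vectors over $\mathbb F$. An $\mathrm{SG}_t$-closed set is also $\mathrm{SG}_{t+1}$-closed, so this number is nondecreasing in $t$.

### Previous results

Dvir and Shpilka [DS07] bounded the rank of a simple minimal identity by $2^{O(k^2)}(\log d)^{k-2}$. Saxena and Seshadhri [SS11] improved this to $O(k^3\log d)$. Kayal and Saraf [KS09] used Sylvester–Gallai theorems to obtain $k^{O(k)}$ over $\mathbb R$.

To my knowledge, the best previous bounds for general $k$ are those of Saxena and Seshadhri [SS13]. Their main theorem says that, if $|\mathbb F|>d$, then
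$$\operatorname{rank}\ \le\ 2k^2+(k-m)\,\mathrm{SG}_m(\mathbb F,d)\ \le\ 2k^2+k\,\mathrm{SG}_k(\mathbb F,d).\tag{1}$$
They deduce that the rank is less than $3k^2$ over $\mathbb R$, and less than $3k^2\log_2(2d)$ over any field. They ask whether the real bound can be improved to $O(k)$, noting that the best known examples have rank $4(k-2)$. I know of no other proof of (1). Their later identity test [SS12] bypasses rank bounds.

### New results

**Theorem 1.** *Over any field $\mathbb F$, a simple minimal $\Sigma\Pi\Sigma(k,d)$ identity has rank at most*
$$2(m-1)+\mathrm{SG}_m(\mathbb F,d).$$

Since $1\le k-m$, this implies (1), with no assumption on $|\mathbb F|$.

**Corollary 2.** *A simple minimal $\Sigma\Pi\Sigma(k,d)$ identity has rank*

- *at most $4(k-2)$ over $\mathbb R$, and this is attained for every $k\ge3$;*
- *at most $(k-2)(3+\log_2d)$ over any field.*

This implies both numerical bounds of [SS13] and answers their question.

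### The method, and credit

We keep the overall plan of [SS13]. First find a small space $K\subseteq L$, their *nucleus*, modulo which all terms have the same factors. Then show that these factors form a Sylvester–Gallai configuration.

In the arXiv version of [SS13], the first part uses a Chinese remainder theorem for ideals, path certificates, and two iterative constructions. The second uses a cancellation lemma, an "unbroken chain" theorem on set partitions, and a reduction to strongly minimal identities. We replace all of this by three short steps.

1. A general fibre of the map $x\mapsto[T_1(x):\dots:T_k(x)]$ has codimension at most $m-1$. At every point of its closure, all terms vanish to the same order.
2. The linear forms vanishing on an extremal subvariety of this closure form the nucleus.
3. The Sylvester–Gallai property follows because $m+1$ nested nonzero subspaces of an $m$-dimensional space cannot all be distinct.

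For $k=3$ over $\mathbb C$, equality of vanishing orders at base points appears in Pereira and Yuzvinsky [PY08, §3], with a different proof. Step 3 is a "grow or stabilise" argument in the spirit of Kneser's theorem for coordinatewise products [MZ15] and the splitting theorem of [LP23]. No result of these papers is used.

The proof of Theorem 1 (Sections 2 and 3) uses only linear algebra and the textbook facts listed below. As in [SS13], the real case of Corollary 2 also uses the classical Sylvester–Gallai theorem in higher dimensions.

## 2. Preliminaries

Points are taken in $\overline{\mathbb F}^{\,n}$, where $\overline{\mathbb F}$ is the algebraic closure. A *variety* is an irreducible Zariski-closed set of points. We use three standard facts [Har77, Chapter I].

- **(V1)** The polynomial functions on a variety form an integral domain.
- **(V2)** If a polynomial $f$ does not vanish identically on a variety $Y$, then every irreducible component of $Y\cap\{f=0\}$ has dimension $\dim Y-1$. Hence every component of the zero set of $r$ polynomials has dimension at least $n-r$.
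- **(V3)** Every component of the zero set of homogeneous polynomials is a cone, and so contains $0$.

**Lowest terms.** For a point $b$, let $T_i^b$ be obtained from $T_i$ by replacing each factor $\ell$ with $\ell(b)\ne0$ by the constant $\ell(b)$. Since $\ell(b+x)=\ell(b)+\ell(x)$, this is the lowest-degree homogeneous part of $T_i(b+x)$. Its degree is the number of factors of $T_i$ vanishing at $b$. Comparing lowest-degree parts gives, for scalars $\lambda_i$,
$$\sum_{i=1}^k\lambda_iT_i=0\quad\Longrightarrow\quad\sum_{i:\ \deg T_i^b=e}\lambda_iT_i^b=0,\qquad\text{where } e=\min_i\deg T_i^b.\tag{2}$$

Call $b$ *good* if $T_1^b,\dots,T_k^b$ have the same degree and no nonempty proper subsum of them is zero.

**Selecting a subspace.** A point $b$ *selects* a subspace $U\subseteq L$ if every form in $U$ vanishes at $b$ and no factor outside $U$ does.

For a variety $Y$, let $K(Y)\subseteq L$ be the space of forms vanishing on $Y$. By (V1), the product of the factors outside $K(Y)$ does not vanish identically on $Y$. So *some point of $Y$ selects $K(Y)$*. Taking $Y$ to be the zero set of $U$, we see that every subspace $U\subseteq L$ is selected by some point.

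## 3. Proof of Theorem 1

### Step 1: a large variety of good points

**Lemma 3.** *There is a variety $X\ni0$ of dimension at least $n-m+1$, all of whose points are good.*

*Proof.* By minimality, there is a point $a$ at which no nonempty proper subsum of the $T_i$ vanishes. Put $g=T_1/T_1(a)$. The homogeneous polynomials $T_i-T_i(a)g$ lie in the $\overline{\mathbb F}$-span of $T_1,\dots,T_k$. They vanish at $a$ and $T_1$ does not, so they span a space of dimension at most $m-1$. Let $X$ be a component through $a$ of their common zero set. By (V2) and (V3), $\dim X\ge n-m+1$ and $0\in X$.

Let $b\in X$. Then $T_i^b=r_iT_i$, where $r_i$ is the product of $\ell(b)/\ell$ over the factors $\ell$ of $T_i$ that do not vanish at $b$. The rational function $r_i$ is defined at $b$, and $r_i(b)=1$.

Suppose that $\sum_{i\in B}T_i^b=0$ for a nonempty set $B\subseteq[k]$. Since $T_i=T_i(a)g$ on $X$, in the function field of $X$ we have
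$$g\cdot\sum_{i\in B}T_i(a)\,r_i=0.$$
The function $g$ is nonzero in this field, because $g(a)=1$. Cancelling it and evaluating at $b$ gives $\sum_{i\in B}T_i(a)=0$. By the choice of $a$, we get $B=[k]$.

Thus no nonempty proper subsum of the $T_i^b$ is zero. By (2), the $T_i^b$ of least degree sum to zero, so all the $T_i^b$ have that degree. ∎

### Step 2: the nucleus

**Lemma 4.** *There is a subspace $K\subseteq L$ with $\dim K\le2(m-1)$ such that $K$, and each space $K+\mathbb F\ell$ with $\ell\in L\setminus K$, is selected by some good point.*

*Proof.* Consider the varieties $Y$ with $0\in Y\subseteq X$ and
$$\dim K(Y)\ \ge\ 2(\dim X-\dim Y).\tag{3}$$
The variety $X$ is one of them. Choose such a $Y$ of least dimension, and put $K=K(Y)$. Since $\dim X\ge n-m+1$ and $\dim Y\le n-\dim K$, inequality (3) gives $\dim K\ge2(\dim K-m+1)$. That is, $\dim K\le2(m-1)$.

Given $\ell\in L\setminus K$, let $Y'$ be a component through $0$ of $Y\cap\{\ell=0\}$. By (V2), $\dim Y'=\dim Y-1$. So $Y'$ violates (3), and
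$$\dim K(Y')<2(\dim X-\dim Y)+2\le\dim K+2.$$
As $K(Y')\supseteq K+\mathbb F\ell$, these two spaces are equal. Hence $K$ is selected by a point of $Y$, and $K+\mathbb F\ell$ by a point of $Y'$. Both points lie in $X$, so they are good. ∎

### Step 3: the Sylvester–Gallai configuration

Group the factors outside $K$ into classes by proportionality modulo $K$. Let $S$ contain one factor from each class.

Let $p\in S$. By Lemma 4, the number of factors of $T_i$ in $K$ does not depend on $i$, and neither does the number in $K+\mathbb Fp$. So every term has the same number $e_p\ge1$ of factors in the class of $p$. Therefore $|S|\le d$, and we can write
$$T_i=A_i\prod_{p\in S}f_{i,p}.$$
Here $f_{i,p}$ is a product of $e_p$ forms from the coset $p+K$, and $A_i$ is a nonzero scalar times a product of forms in $K$. The degree of $A_i$ does not depend on $i$.

We claim that the image of $S$ in $L/K$ is $\mathrm{SG}_m$-closed. This proves the theorem, since the rank of the identity is then at most $\dim K+\mathrm{SG}_m(\mathbb F,d)$.

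Suppose the claim fails. Then there are $p_1,\dots,p_m\in S$, independent modulo $K$, such that $K+\operatorname{span}(p_1,\dots,p_m)$ contains no other member of $S$. For $J\subseteq[m]$, put $K_J=K+\operatorname{span}(p_j:j\in J)$. The only members of $S$ in $K_J$ are the $p_j$ with $j\in J$. So, for any point $b$ selecting $K_J$,
$$T_i^b=c\,A_i\prod_{j\in J}f_{i,p_j},\qquad\text{where } c=\prod_{p\in S\setminus K_J}p(b)^{e_p}\ne0.$$
Neither $c$ nor $\deg T_i^b$ depends on $i$. This has two consequences.

- **(a)** If $\sum_i\lambda_iT_i=0$, then $\sum_i\lambda_iA_i\prod_{j\in J}f_{i,p_j}=0$ for every $J\subseteq[m]$. This is (2).
- **(b)** No nonempty proper subsum of the $A_i$ is zero. To see this, take $J=\emptyset$ and let $b$ be a good point selecting $K$.

Let $E=\mathbb F(x_1,\dots,x_n)$, and multiply vectors in $E^k$ coordinatewise. Put $A=(A_i)_{i\in[k]}$ and $f_j=(f_{i,p_j})_{i\in[k]}$. Define $E$-subspaces of $E^k$ by
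$$V_0=EA,\qquad V_j=V_{j-1}+f_jV_{j-1}\quad(1\le j\le m).$$
Then $V_m$ is spanned by the vectors $A\prod_{j\in J}f_j$ with $J\subseteq[m]$. By (a), the coordinates of every vector in $V_m$ satisfy every $\mathbb F$-linear relation that holds among the $T_i$. There are $k-m$ independent such relations, so $\dim_EV_m\le m$. In particular, the coordinates of every vector in $V_m$ sum to zero.

Since $\dim_EV_0=1$, we have $V_j=V_{j-1}$ for some $j\in[m]$. The space $V_{j-1}$ then contains $A$ and is closed under multiplication by $f_j$. So it contains $q(f_j)A$ for every polynomial $q\in E[t]$.

By interpolation, choose $q$ to be $1$ at $f_{1,p_j}$ and $0$ at every other value that occurs as a coordinate of $f_j$. Summing the coordinates of $q(f_j)A$ gives
$$\sum_{i\in B}A_i=0,\qquad\text{where } B=\{i: f_{i,p_j}=f_{1,p_j}\}\ni1.$$
By (b), $B=[k]$. So the nonempty product of linear forms $f_{1,p_j}$ divides every $T_i$, contradicting simplicity. This proves the claim and Theorem 1. ∎

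## 4. Explicit bounds

The bound $\mathrm{SG}_t(\mathbb F,d)\le9t\log_2d$, for $d\ge2$, is proved in [SS13] by a probabilistic argument. A halving argument is shorter and gives a better constant.

**Proposition 5.** *Over any field, $\mathrm{SG}_t(\mathbb F,d)\le(t-1)(1+\log_2d)$.*

*Proof.* Let $S$ be a set of at most $d$ nonzero, pairwise non-proportional vectors, and put $h=1+\log_2d$. A *flat* is a subspace spanned by members of $S$. A *pair* consists of flats $H\subset U$ with $\dim U=\dim H+1$. Its *weight* is $|S\cap(U\setminus H)|$, which lies between $1$ and $d$.

We first show that every flat of dimension $r\ge1$ contains a pair of weight $1$ with $\dim H\ge r-h$. Start with any pair in which $U$ is the given flat. Suppose $U\setminus H$ contains distinct $p,q\in S$. Then $q-cp$ is a nonzero vector of $H$ for some scalar $c$. Expand it in a basis of $H$ taken from $S$, and delete a basis vector with nonzero coefficient. The remaining basis vectors span a flat $H'$ that does not contain $q-cp$, so $p$ and $q$ are independent modulo $H'$.

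Thus $(H'+\mathbb Fp)\setminus H'$ and $(H'+\mathbb Fq)\setminus H'$ are disjoint subsets of $U\setminus H$. One of the pairs $H'\subset H'+\mathbb Fp$ and $H'\subset H'+\mathbb Fq$ therefore has at most half the previous weight. Pass to that pair and repeat. Each step lowers $\dim H$ by one, and we reach weight $1$ within $\log_2d$ steps, as required.

Now we show by induction on $t$ that every flat of dimension greater than $(t-1)h$ contains $t$ independent members of $S$ whose span contains no other member. For $t=1$, any member of $S$ in the flat works. For $t>1$, take a pair $H\subset U$ of weight $1$ in the flat with $\dim H>(t-2)h$. Choose $t-1$ such members in $H$ by induction, and add the unique member of $S$ in $U\setminus H$. The span of these $t$ vectors lies in $U$ and meets $H$ in the span of the first $t-1$. So it contains no other member of $S$.

Hence $S$ is not $\mathrm{SG}_t$-closed if its rank exceeds $(t-1)h$. ∎

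*Proof of Corollary 2.* Recall that $m-1\le k-2$. Over any field, Theorem 1 and Proposition 5 bound the rank by $(m-1)(3+\log_2d)$.

Over $\mathbb R$ we use the theorem of Hansen [Han65] and Bonnice–Edelstein [BE67]: a finite set of nonzero, pairwise non-proportional real vectors of rank at least $2t-1$ has $t$ independent members whose span contains no other member. In other words, $\mathrm{SG}_t(\mathbb R,d)\le2(t-1)$. Theorem 1 then bounds the rank by $4(m-1)\le4(k-2)$.

The examples attaining this bound are known, and we recall them for completeness. For $k=3$, take the $D_4$ identity $P_1+P_2+P_3=0$ (see [PY08, §6]), where
$$P_1=(x^2-y^2)(z^2-w^2),\quad P_2=(x^2-z^2)(w^2-y^2),\quad P_3=(x^2-w^2)(y^2-z^2).$$
It is simple and minimal, and has rank $4$.

For larger $k$, use the gluing construction of [DS07]. Given a simple minimal identity $T_1+\dots+T_k=0$ in variables other than $x,y,z,w$, form
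$$T_1P_1+\dots+T_{k-1}P_1-T_kP_2-T_kP_3=0.$$
This identity is simple, has one more term, and has rank larger by $4$.

To check minimality, suppose $\sum_{i\in B}T_iP_1-\varepsilon_2T_kP_2-\varepsilon_3T_kP_3=0$, with $B\subseteq[k-1]$ and $\varepsilon_2,\varepsilon_3\in\{0,1\}$. Substitute $P_1=-P_2-P_3$. Since $P_2$ and $P_3$ are linearly independent and share no variables with the $T_i$, we get $\sum_{i\in B}T_i+\varepsilon_jT_k=0$ for $j=2,3$. By minimality of the original identity, the subsum is empty or full. Induction now gives rank $4(k-2)$ for every $k\ge3$. ∎

**Remark.** The bound for arbitrary fields is also close to optimal. Building on an identity of Kayal and Saxena [KS07], the paper [SS11, §2] constructs simple minimal identities over $\mathbb F_2$ of degree $d=(k-2)2^s$ and rank $(k-2)\bigl(2+\log_2\frac d{k-2}\bigr)$. So the coefficient $k-2$ of $\log_2d$ in Corollary 2 cannot be lowered.
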